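\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\ST}{\mathcal S}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\overs}{\vartriangleright}
\newcommand{\Low}{\mathsf{low}}
\newcommand{\Up}{\mathsf{up}}

\begin{document}

\title[The dimension of higher Stasheff--Tamari posets]{Higher Stasheff--Tamari Posets Have Dimension $\Theta(n^{\lfloor d/2\rfloor})$, Except When $d=3$}
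\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher Stasheff--Tamari poset $\mathcal S(n,d)$ is the set of triangulations of the $d$-dimensional cyclic polytope with $n$ vertices, ordered by height. We determine the growth rate of its order dimension for every fixed $d\geq 2$. The dimension is $\Theta(n^{\lfloor d/2\rfloor})$ when $d\neq 3$, and it is $\Theta(n\log n)$ when $d=3$. The upper bounds come from explicit integer codes for triangulations under which the partial order becomes componentwise comparison. The lower bounds come from independent flips when $d\neq3$ and from a weighted family of incomparable pairs when $d=3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix integers $d\geq 2$ and $n\geq d+2$, and let $\gamma_d(t)=(t,t^2,\ldots,t^d)$. For $S\subseteq[n]=\{1,\ldots,n\}$, we write $\conv(S)$ for the convex hull of the points $\gamma_d(i)$ with $i\in S$. The \dfn{cyclic polytope} $C(n,d)$ is $\conv([n])$. We record a triangulation $T$ of $C(n,d)$ by the vertex sets of its $d$-simplices, and we call a subset of one of these sets a \dfn{face} of $T$. The \dfn{height function} $h_T\colon C(n,d)\to\mathbb R$ is affine on each simplex of $T$ and takes the value $i^{d+1}$ at $\gamma_d(i)$. The \dfn{higher Stasheff--Tamari poset} $\ST(n,d)$ is the set of triangulations of $C(n,d)$, where $T\leq T'$ if and only if $h_T\leq h_{T'}$ pointwise. For example, $\ST(n,2)$ is the Tamari lattice on the triangulations of a convex $n$-gon.

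Edelman and Reiner \cite{ER} introduced this poset following work of Kapranov and Voevodsky \cite{KV}. They called it the \emph{second} higher Stasheff--Tamari order, the first being the order generated by height-increasing flips. They proved that for $d\leq 3$, the two orders agree and are lattices. The posets have since been related to the representation theory of higher Auslander algebras by Oppermann and Thomas \cite{OT} and by Williams \cite{Williams}.

The \dfn{order dimension} $\dim Q$ of a finite poset $Q$ is the least $D$ such that $Q$ is isomorphic to a subposet of a product of $D$ chains \cite{DM,Trotter}. Thus, it is the length of the shortest code that turns the partial order into componentwise comparison. The bracket vectors of Huang and Tamari \cite{HT} form such a code for the Tamari lattice, whose dimension is $n-3$. The dimension of the weak order was computed in type~$A$ by Flath \cite{Flath} and in the other classical types by Reading \cite{Reading}. Recently, Poliakova \cite{Poliakova} took up the higher Bruhat orders and proved that the inclusion order $B_{\mathrm{inc}}(n,k)$ has dimension $\Theta(n^k)$ for each fixed $k$.

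For higher Stasheff--Tamari posets, the closest earlier work is that of Thomas \cite{Thomas}, who generalized bracket vectors to cyclic polytopes and determined the $2$-dimension of $\ST(n,d)$, in which the chains are required to have two elements. As far as we know, even the growth rate of the order dimension of $\ST(n,d)$ has been unknown for every $d\geq3$. Our main theorem determines it.

\begin{theorem}\label{thm:main}
For each fixed $d\geq 2$, we have
\[\dim\ST(n,d)=\begin{cases}\Theta(n^{\lfloor d/2\rfloor}) & \text{if } d\neq 3;\\ \Theta(n\log n) & \text{if } d=3.\end{cases}\]
\end{theorem}

Most of the work concerns odd $d$. Triangulations of $C(n,2m+1)$ can be compared by looking at their $m$-dimensional faces \cite{Williams}, but a single triangulation can have $\Theta(n^{m+1})$ such faces. We show that roughly $n^m$ integers are enough. Each of these integers records where a fixed list of $m$-simplices first reaches the triangulation. The lists come from repeatedly halving the set of vertices, and their number is bounded by a geometric series with ratio $2^{1-m}$. This series converges unless $m=1$, which produces the logarithm in dimension three. We then prove that no code avoids this logarithm.

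The next theorem gives the explicit bounds from which \cref{thm:main} follows.

\begin{theorem}\label{thm:explicit}
The following inequalities hold.
\begin{enumerate}[label=\normalfont(\alph*)]
\item For $m\geq 1$ and $n\geq 2m+2$,
\[\frac{1}{m+1}\binom{n-m-2}{m}\leq\dim\ST(n,2m)\leq\binom{n-m-2}{m}.\]
\item For $m\geq 2$ and $n\geq 2m+3$,
\[\frac{1}{m+1}\binom{n-m-3}{m}\leq\dim\ST(n,2m+1)\leq3\binom{n-2}{m}.\]
\item As $n\to\infty$,
\[\left(\tfrac{2}{15}-o(1)\right)n\ln n\leq\dim\ST(n,3)\leq(n-2)\lceil\log_2(n-2)\rceil.\]
\end{enumerate}
\end{theorem}

All three lower bounds hold for the first higher Stasheff--Tamari order as well (\cref{rem:flip}). For $d\geq 4$, we prove the upper bounds only for the second order, and we do not use any comparison between the two orders in that range.

We do not determine the leading constants in \cref{thm:main} for $d\geq 3$. The lattice $\ST(n,3)$ is a natural first case in which to look for them.

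\subsection{Outline}
\begin{itemize}
\item \cref{sec:background} collects the facts that we need about dimension, heights, and flips.
\item \cref{sec:scans} introduces \emph{scans}, which give order-preserving maps from $\ST(n,d)$ to chains, and uses them to prove the three upper bounds.
\item In \cref{sec:flips}, we construct triangulations with many independent flips and deduce the lower bounds for $d\neq3$.
\item In \cref{sec:three}, we prove the lower bound for $d=3$, which completes the proofs of \cref{thm:main,thm:explicit}.
\end{itemize}

\section{Preliminaries}\label{sec:background}

Let $Q$ be a finite poset. A \dfn{coordinate} on $Q$ is an order-preserving map from $Q$ to a chain. A coordinate $\varphi$ \dfn{reverses} a pair $(x,y)$ if $\varphi(x)>\varphi(y)$. The dimension of $Q$ is the least size of a family of coordinates such that every pair $(x,y)$ with $x\not\leq y$ is reversed by some member of the family. Passing to a subposet cannot increase the dimension, and the Boolean lattice of subsets of a $t$-element set has dimension $t$ \cite{Trotter}.

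Throughout the article, we set $m=\lfloor d/2\rfloor$. Given a set $Z=\{z_1<\cdots<z_{d+2}\}\subseteq[n]$, let
\[Z^+=\{z_{d+2},z_d,z_{d-2},\ldots\}\quad\text{and}\quad Z^-=Z\setminus Z^+.\]
We say $A$ \dfn{passes over} $B$, and write $A\overs B$, if $A=Z^+$ and $B=Z^-$ for some $Z$. In this case, $|B|=m+1$. If we list the elements of $A$ and $B$ in increasing order, then $A\overs B$ means
\begin{align}
b_0<a_0<b_1<a_1<\cdots<b_m<a_m&\qquad\text{if }d=2m;\label{eq:even}\\
a_0<b_0<a_1<b_1<\cdots<b_m<a_{m+1}&\qquad\text{if }d=2m+1.\label{eq:odd}
\end{align}

For a nonempty set $S\subseteq[n]$ with $|S|\leq d+1$, let $h_S$ be the affine function on the simplex $\conv(S)$ that takes the value $i^{d+1}$ at $\gamma_d(i)$ for each $i\in S$. The next lemma and its corollary are standard (compare \cite{ER,OT,Williams}); we include the short proof.

\begin{lemma}\label{lem:over}
Let $S,S'\subseteq[n]$ be nonempty sets with at most $d+1$ elements. There is a point $x\in\conv(S)\cap\conv(S')$ with $h_S(x)>h_{S'}(x)$ if and only if $A\overs B$ for some $A\subseteq S$ and $B\subseteq S'$.
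\end{lemma}
\begin{proof}
Any $d+1$ of the points $\gamma_d(i)$ are affinely independent. For a set $Z$ of size $d+2$, define $c^Z\in\mathbb R^n$ by $c^Z_z=\prod_{z'\in Z\setminus\{z\}}(z-z')^{-1}$ for $z\in Z$ and $c_i^Z=0$ for $i\notin Z$. This vector is positive on $Z^+$ and negative on $Z^-$. By Lagrange interpolation, $\sum_i c^Z_i\,i^k$ equals $0$ for $0\leq k\leq d$ and equals $1$ for $k=d+1$. Hence, the affine dependences of minimal support are the nonzero multiples of the vectors $c^Z$.

Suppose $Z^+\subseteq S$ and $Z^-\subseteq S'$. After rescaling, the positive and negative parts of $c^Z$ are the barycentric coordinates of one point $x$ with respect to $Z^+$ and $Z^-$, and $h_S(x)>h_{S'}(x)$.

Conversely, suppose $h_S(x)>h_{S'}(x)$. Subtract the barycentric coordinates of $x$ in $S'$ from those in $S$. The result is an affine dependence $\mu$ with $\sum_i\mu_i\,i^{d+1}>0$ whose positive and negative supports lie in $S$ and $S'$, respectively. Write $\mu$ as a sum of dependences of minimal support whose nonzero entries agree in sign with those of $\mu$. Some summand is a positive multiple of a vector $c^Z$, and then $Z^+\subseteq S$ and $Z^-\subseteq S'$.
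\end{proof}

\begin{corollary}\label{cor:compare}
For $T,T'\in\ST(n,d)$, we have $T\not\leq T'$ if and only if some face of $T$ passes over some face of $T'$.
\end{corollary}

Let $Z\subseteq[n]$ have size $d+2$. The polytope $\conv(Z)$ has exactly two triangulations,
\[\Low(Z)=\{Z\setminus\{z\}:z\in Z^+\}\quad\text{and}\quad\Up(Z)=\{Z\setminus\{z\}:z\in Z^-\},\]
which are the projections of the lower and upper boundaries of the simplex with vertices $\gamma_{d+1}(z)$ for $z\in Z$. Their height functions agree on the boundary of $\conv(Z)$, and that of $\Up(Z)$ is strictly larger in the interior. If $T\in\ST(n,d)$ contains one of these two triangulations, then we can replace it by the other to obtain a new element of $\ST(n,d)$. This is the \dfn{flip} at $Z$. Replacing $\Low(Z)$ by $\Up(Z)$ destroys only faces that contain $Z^-$ and creates only faces that contain $Z^+$. We refer to \cite[Sections~2.4 and~6.1]{DRS} for these facts.

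\section{Scans and the Upper Bounds}\label{sec:scans}

\subsection{Scans}
Let $T\in\ST(n,d)$. We say an $(m+1)$-element set $B\subseteq[n]$ \dfn{lies above} $T$ if $h_B\geq h_T$ on $\conv(B)$. This is the mirror image of the submersion relation of Edelman and Reiner \cite{ER}. Every $(m+1)$-element face of $T$ lies above $T$. By \cref{lem:over}, the set $B$ lies above $T$ if and only if no face of $T$ passes over $B$.

\begin{definition}
A \dfn{scan} is a sequence $L=(B_1,\ldots,B_k)$ of $(m+1)$-element subsets of $[n]$. For $T\in\ST(n,d)$, let $\varphi_L(T)$ be the least $i$ such that $B_i$ lies above $T$, with $\varphi_L(T)=\infty$ if there is no such $i$. Given sets $A\overs B$, we say $L$ \dfn{catches} $(A,B)$ if there is an index $i$ such that $B_i=B$ and $A\overs B_j$ for all $j\leq i$.
\end{definition}

\begin{proposition}\label{prop:scans}
Let $\mathcal L$ be a set of scans such that every pair $(A,B)$ with $A\overs B$ is caught by a member of $\mathcal L$. Then for all $T,T'\in\ST(n,d)$, we have $T\leq T'$ if and only if $\varphi_L(T)\leq\varphi_L(T')$ for every $L\in\mathcal L$. In particular, $\dim\ST(n,d)\leq|\mathcal L|$.
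\end{proposition}
\begin{proof}
If $T\leq T'$, then every set that lies above $T'$ also lies above $T$, so $\varphi_L(T)\leq\varphi_L(T')$ for every scan $L$.

Now suppose $T\not\leq T'$. By \cref{cor:compare}, there are faces $A$ of $T$ and $B$ of $T'$ with $A\overs B$. Choose $L=(B_1,\ldots,B_k)\in\mathcal L$ that catches $(A,B)$, say with $B=B_i$. None of $B_1,\ldots,B_i$ lies above $T$, while $B_i$ lies above $T'$. Therefore, $\varphi_L(T)>i\geq\varphi_L(T')$.
\end{proof}

\subsection{Even Dimensions}
When $d$ is even, the element $b_0$ in \eqref{eq:even} is constrained on one side only, so a single direction of scanning suffices. The resulting code is an analogue of the bracket vector; see \cite{Thomas} for an earlier generalization.

\begin{proposition}\label{prop:upper-even}
For $m\geq1$, we have $\dim\ST(n,2m)\leq\binom{n-m-2}{m}$.
\end{proposition}
\begin{proof}
Let $F$ be an $m$-element subset of $\{3,\ldots,n-1\}$ with no two consecutive elements; there are $\binom{n-m-2}{m}$ such sets. Let $L_F$ be the scan that lists the sets $\{x\}\cup F$ for $x=1,2,\ldots,\min F-2$. Suppose $A\overs B$. By \eqref{eq:even}, the set $F=B\setminus\{b_0\}$ is of the above form, $B$ appears in $L_F$, and $A\overs\{x\}\cup F$ whenever $1\leq x\leq b_0$. Thus, $L_F$ catches $(A,B)$, and we can apply \cref{prop:scans}.
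\end{proof}

\subsection{Odd Dimensions}
Let $d=2m+1$ with $m\geq1$. Every element of $B$ in \eqref{eq:odd} is now constrained on both sides. We get around this by choosing in advance a few places from which to scan in both directions. The same halving device is used to answer range queries \cite{AS,Yao}.

Let $V=\{2,\ldots,n-1\}$. Given an interval $K$ of integers with $|K|\geq2$, let $K'$ consist of its first $\lceil|K|/2\rceil$ elements, and let $K''=K\setminus K'$. The \dfn{halving tree} is the binary tree with root $V$ in which each node $K$ with $|K|\geq 2$ has children $K'$ and $K''$. For each such node $K$ and each $m$-element set $F\subseteq K$, we define at most two scans.
\begin{itemize}
\item If $F\cap K''\neq\emptyset$, then the \dfn{left scan} of $(K,F)$ lists the sets $F\cup\{x\}$ for $x\in K'\setminus F$ in decreasing order of $x$.
\item If $F\cap K'\neq\emptyset$, then the \dfn{right scan} of $(K,F)$ lists the sets $F\cup\{x\}$ for $x\in K''\setminus F$ in increasing order of $x$.
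\end{itemize}
Let $\mathcal L$ be the set of all of these scans.

\begin{example}
Let $d=3$ and $n=10$, so that $V'=\{2,3,4,5\}$ and $V''=\{6,7,8,9\}$. Let $B=\{3,8\}$. The left scan of $(V,\{8\})$ begins with $\{5,8\},\{4,8\},\{3,8\}$, and it catches $(\{1,7,9\},B)$. It does not catch $(\{1,4,9\},B)$. That pair is caught by the right scan of $(V,\{3\})$, which begins with $\{3,6\},\{3,7\},\{3,8\}$.
\end{example}

\begin{lemma}\label{lem:catch}
Every pair $(A,B)$ with $A\overs B$ is caught by a member of $\mathcal L$.
\end{lemma}
\begin{proof}
By \eqref{eq:odd}, we have $B\subseteq V$. Let $K$ be the smallest node of the halving tree that contains $B$. Since $|B|\geq2$, the set $B$ meets both $K'$ and $K''$. Let $i$ be the index such that $b_i\in K'$ and $b_{i+1}\in K''$. The element $a_{i+1}$ lies between $b_i$ and $b_{i+1}$, so it belongs to $K$. We consider two cases.

\medskip
\noindent{\bf Case 1.} Suppose $a_{i+1}\in K''$. Let $F=B\setminus\{b_i\}$, and note that $b_{i+1}\in F\cap K''$. The terms of the left scan of $(K,F)$ up to and including $B$ are the sets $F\cup\{x\}$ with $x\in K'$ and $x\geq b_i$. Each such $x$ satisfies $a_i<x<a_{i+1}$, so $A\overs F\cup\{x\}$.

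\medskip
\noindent{\bf Case 2.} Suppose $a_{i+1}\in K'$. Let $F=B\setminus\{b_{i+1}\}$, and note that $b_i\in F\cap K'$. The terms of the right scan of $(K,F)$ up to and including $B$ are the sets $F\cup\{x\}$ with $x\in K''$ and $x\leq b_{i+1}$. Each such $x$ satisfies $a_{i+1}<x<a_{i+2}$, so $A\overs F\cup\{x\}$.
\end{proof}

\begin{proposition}\label{prop:upper-odd}
We have $\dim\ST(n,3)\leq(n-2)\lceil\log_2(n-2)\rceil$. For $m\geq2$, we have $\dim\ST(n,2m+1)\leq3\binom{n-2}{m}$.
\end{proposition}
\begin{proof}
By \cref{prop:scans,lem:catch}, it suffices to bound $|\mathcal L|$. Write $\beta(K)=\binom{|K|}{m}$. A non-leaf node $K$ contributes at most $\beta(K)-\beta(K')$ left scans and at most $\beta(K)-\beta(K'')$ right scans.

If $m=1$, then $K$ contributes at most $|K|$ scans. Each element of $V$ lies in at most $\lceil\log_2(n-2)\rceil$ non-leaf nodes, which proves the first statement.

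Now suppose $m\geq2$. Then $\beta$ vanishes on the leaves, so summing over all non-leaf nodes gives
\[|\mathcal L|\leq2\beta(V)+\sum_{K\neq V}\beta(K).\]
Consider a node $K$ of size $k\geq m$. The probability that a uniformly random $m$-element subset of $K$ lies in $K'$ or in $K''$ is at most the corresponding probability for a $2$-element subset, which is $\lfloor(k-1)^2/4\rfloor/\binom k2\leq\frac12$. Hence, $\beta(K')+\beta(K'')\leq\frac12\beta(K)$, and this inequality is trivial when $k<m$. It follows that the sum of $\beta$ over the nodes of depth $j$ is at most $2^{-j}\beta(V)$. We conclude that $|\mathcal L|\leq3\beta(V)$.
\end{proof}

\section{Independent Flips}\label{sec:flips}

Let $T\in\ST(n,d)$, and let $Z_1,\ldots,Z_t$ be $(d+2)$-element subsets of $[n]$. We say $T$ has \dfn{independent flips} at $Z_1,\ldots,Z_t$ if $T$ contains a triangulation $\Delta_i\in\{\Low(Z_i),\Up(Z_i)\}$ for each $i$ and no two of $\Delta_1,\ldots,\Delta_t$ have a $d$-simplex in common.

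\begin{lemma}\label{lem:boolean}
If some $T\in\ST(n,d)$ has $t$ independent flips, then $\dim\ST(n,d)\geq t$.
\end{lemma}
\begin{proof}
The polytopes $\conv(Z_i)$ have disjoint interiors, and a flip at one of them does not affect the others. For each $E\subseteq[t]$, we therefore obtain a triangulation $T_E$ that contains $\Up(Z_i)$ for $i\in E$, contains $\Low(Z_i)$ for $i\notin E$, and agrees with $T$ elsewhere. We have $h_{T_E}\leq h_{T_{E'}}$ if and only if $E\subseteq E'$. Thus, $\ST(n,d)$ contains a Boolean lattice of rank $t$ as a subposet.
\end{proof}

Triangulations of cyclic polytopes with many independent flips have been used before to bound the number of triangulations from below; see \cite[Section~6.1]{DRS}. To obtain explicit constants, we sort simplices according to the sums of their vertices modulo $n$. This idea goes back to Graham and Sloane \cite{GS}, and Poliakova \cite{Poliakova} applied it to higher Bruhat orders, refining a construction of Chau \cite{Chau}.

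Assume for now that $d=2m$. Let $\rho$ be the cyclic shift $i\mapsto i+1\pmod n$ of $[n]$. An $(m+1)$-element set $C\subseteq[n]$ is \dfn{internal} if $C\cap\rho C=\emptyset$. There are
\begin{equation}\label{eq:internal}
\frac{n}{n-m-1}\binom{n-m-1}{m+1}=\frac{n}{m+1}\binom{n-m-2}{m}
\end{equation}
internal sets. Two sets \dfn{cross} if one of them passes over the other. For instance, every internal set $C$ crosses $\rho C$. We will use the following theorem of Oppermann and Thomas. Their formulation also includes certain sets containing both $1$ and $n$; those sets cross nothing and are faces of every triangulation, so we omit them.

\begin{theorem}[{\cite[Theorems~2.3, 2.4, and 4.1]{OT}}]\label{thm:OT}
Sending a triangulation to its set of internal faces defines a bijection from $\ST(n,2m)$ to the collection of families of $\binom{n-m-2}{m}$ pairwise noncrossing internal sets. Two triangulations differ by a flip if and only if the corresponding families have all but one member in common.
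\end{theorem}

Let $\sigma(C)$ denote the sum of the elements of a set $C$.

\begin{lemma}\label{lem:sums}
Let $C$ and $C'$ be internal sets that cross. Then $\sigma(C')-\sigma(C)$ is congruent modulo $n$ to an element of $\{m+1,\ldots,n-m-1\}$. If it is congruent to $m+1$, then $C'=\rho C$.
\end{lemma}
\begin{proof}
Suppose $A\overs B$. By \eqref{eq:even}, we have $a_i\geq b_i+1$ for all $i$. Hence, $\sigma(A)-\sigma(B)\geq m+1$, and equality forces $A=\rho B$. We also have $a_i\leq b_{i+1}-1$ for $i<m$ and $a_m\leq n-1+b_0$. Hence, $\sigma(A)-\sigma(B)\leq n-m-1$, and equality forces $B=\rho A$. Now apply these observations with $(A,B)=(C',C)$ or $(A,B)=(C,C')$, as appropriate.
\end{proof}

\begin{proposition}\label{prop:lower-even}
Let $m\geq1$ and $n\geq2m+2$. There is a triangulation $T\in\ST(n,2m)$ that has independent flips at sets $Z_1,\ldots,Z_t$, where $t\geq\frac1{m+1}\binom{n-m-2}{m}$ and $\Low(Z_i)\subseteq T$ for every $i$.
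\end{proposition}
\begin{proof}
For $s\in\mathbb Z/n\mathbb Z$, let $I_s$ be the family of internal sets $C$ with $\sigma(C)\equiv s\pmod n$. The shift $\rho$ restricts to a bijection from $I_s$ to $I_{s+m+1}$. Consequently, the size of $I_s\cup I_{s+1}\cup\cdots\cup I_{s+m}$ does not depend on $s$. By \eqref{eq:internal}, this size is $\binom{n-m-2}{m}$. Choose $s$ so that $|I_s|\geq\frac1{m+1}\binom{n-m-2}{m}$, and write $I_s=\{C_1,\ldots,C_t\}$.

By \cref{lem:sums}, the only crossing pairs in $I_s\cup\cdots\cup I_{s+m+1}$ are the pairs $\{C_i,\rho C_i\}$. Let $Z_i=C_i\cup\rho C_i$, so that $\{Z_i^-,Z_i^+\}=\{C_i,\rho C_i\}$. For each $E\subseteq[t]$, \cref{thm:OT} provides a triangulation $T_E$ whose family of internal faces is
\[I_{s+1}\cup\cdots\cup I_{s+m}\cup\{Z_i^+:i\in E\}\cup\{Z_i^-:i\notin E\}.\]
If $i\notin E$, then $T_E$ and $T_{E\cup\{i\}}$ differ by a flip. This flip exchanges the faces $Z_i^-$ and $Z_i^+$, so it replaces $\Low(Z_i)$ by $\Up(Z_i)$.

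In particular, $T=T_\emptyset$ contains $\Low(Z_i)$ for every $i$. If $j\neq i$, then $T_{\{i\}}$ contains $\Low(Z_j)$ but contains no simplex of $\Low(Z_i)$. Hence, $\Low(Z_i)$ and $\Low(Z_j)$ have no simplex in common.
\end{proof}

To pass to odd dimensions, we use Rambau's extension construction.

\begin{proposition}[{\cite[Section~4]{Rambau}}]\label{prop:Rambau}
For every triangulation $T$ of $C(n-1,d-1)$, there is a triangulation of $C(n,d)$ that contains $S\cup\{n\}$ for every $S\in T$.
\end{proposition}

\begin{corollary}\label{cor:lower-odd}
Let $m\geq1$ and $n\geq2m+3$. Some triangulation in $\ST(n,2m+1)$ has at least $\frac1{m+1}\binom{n-m-3}{m}$ independent flips.
\end{corollary}
\begin{proof}
Take $T\in\ST(n-1,2m)$ and $Z_1,\ldots,Z_t$ as in \cref{prop:lower-even}, and let $U$ be a triangulation of $C(n,2m+1)$ as in \cref{prop:Rambau}. Let $\widehat Z_i=Z_i\cup\{n\}$. Then $\widehat Z_i^-=Z_i^+$, so
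\[\Up(\widehat Z_i)=\{S\cup\{n\}:S\in\Low(Z_i)\}\subseteq U.\]
These families are pairwise disjoint because the families $\Low(Z_i)$ are.
\end{proof}

\section{Dimension Three}\label{sec:three}

In this section, $d=3$. \cref{cor:lower-odd} gives only a linear lower bound in this case, so we need a different argument. We will construct a family of pairs $(X,Y)$ with $X\not\leq Y$ and assign them weights with sum about $n\ln n$. We will then show that the pairs reversed by any one coordinate have bounded total weight. Weighting arguments of this kind underlie the notion of fractional dimension \cite{BS}.

\subsection{Two Families of Triangulations}

An \dfn{inner edge} is a set $\{x,y\}$ with $1<x$ and $x+2\leq y<n$. An \dfn{inner triangle} is a $3$-element subset of $[n]$ with no two consecutive elements. If $A\overs B$, then $A$ is an inner triangle and $B$ is an inner edge. By Gale's evenness condition, the lower and upper facets of $C(n,4)$ give the following two triangulations of $C(n,3)$:
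\[T_{\min}=\{\{i,i+1,j,j+1\}:1\leq i,\ i+2\leq j\leq n-1\},\qquad T_{\max}=\{\{1,i,i+1,n\}:2\leq i\leq n-2\}.\]
No face of $T_{\min}$ is an inner triangle, and no face of $T_{\max}$ is an inner edge.

\begin{lemma}\label{lem:X}
Let $1<b<c<e<n$. There is a triangulation $X\in\ST(n,3)$ that has $\{b-1,c,e+1\}$ as a face and in which every inner triangle has the form $\{x-1,c,y+1\}$ with $b\leq x<c<y\leq e$.
\end{lemma}
\begin{proof}
For $b\leq x<c<y\leq e$, let $Z_{x,y}=\{x-1,x,c,y,y+1\}$. Then
\begin{align*}
\Low(Z_{x,y})&=\{\{x-1,x,y,y+1\},\ \{x-1,x,c,y\},\ \{x,c,y,y+1\}\},\\
\Up(Z_{x,y})&=\{\{x-1,x,c,y+1\},\ \{x-1,c,y,y+1\}\}.
\end{align*}
Starting from $T_{\min}$, we replace $\Low(Z_{x,y})$ by $\Up(Z_{x,y})$ for all of these pairs $(x,y)$, in order of increasing $y-x$.

Let us check that each flip is available when its turn comes. The first listed tetrahedron of $\Low(Z_{x,y})$ belongs to $T_{\min}$. The second belongs to $T_{\min}$ if $y=c+1$, and otherwise it is created by the flip at $Z_{x,y-1}$. The third belongs to $T_{\min}$ if $x=c-1$, and otherwise it is created by the flip at $Z_{x+1,y}$. None of them is removed prematurely because the families $\Low(Z_{x,y})$ are pairwise disjoint. Indeed, the position (or absence) of $c$ in one of these tetrahedra tells us which of the three forms it has, and the tetrahedron then determines $x$ and $y$.

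The only triangle created by the flip at $Z_{x,y}$ is $Z_{x,y}^+=\{x-1,c,y+1\}$. The last flip is the one at $Z_{b,e}$, so the final triangulation has the required properties.
\end{proof}

\begin{lemma}\label{lem:Y}
Let $1<b$ and $b+2\leq e<n$, and let $\pi$ be a triangulation of the convex polygon with vertices $b,b+1,\ldots,e$. There is a triangulation $Y\in\ST(n,3)$ whose inner edges are exactly $\{b,e\}$ and the diagonals of $\pi$.
\end{lemma}
\begin{proof}
Start from $T_{\max}$, and process the triangles $\{x<y<z\}$ of $\pi$ in order of increasing $z-x$. For each of them, let $Z=\{1,x,y,z,n\}$, and replace
\[\Up(Z)=\{\{1,x,y,n\},\ \{1,y,z,n\}\}\quad\text{by}\quad\Low(Z)=\{\{1,x,z,n\},\ \{1,x,y,z\},\ \{x,y,z,n\}\}.\]
The tetrahedron $\{1,x,y,n\}$ belongs to $T_{\max}$ if $y=x+1$. Otherwise, it was created when we processed the triangle of $\pi$ with least vertex $x$ and greatest vertex $y$. No other step removes it. The same applies to $\{1,y,z,n\}$, so each flip is available. The flip at $Z$ destroys no edges, and the only edge that it creates is $\{x,z\}$. As $\{x,y,z\}$ ranges over the triangles of $\pi$, the pair $\{x,z\}$ ranges over $\{b,e\}$ and the diagonals of $\pi$.
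\end{proof}

A \dfn{marked interval} is a tuple $P=(b,p,c,q,e)$ of integers with $1<b<p<c<q<e<n$. Its \dfn{marks} are $p$, $c$, and $q$, its \dfn{center} is $c$, and its \dfn{interior} is $I(P)=\{b+1,\ldots,e-1\}$. Let $X(P)$ be the triangulation that \cref{lem:X} associates to $b,c,e$. Let $Y(P)$ be the triangulation given by \cref{lem:Y} whose inner edges are $\{b,e\}$ and
\begin{align*}
&\{x,p+1\}\ \text{ for }b\leq x<p,&&\{b,y\}\ \text{ for }p+1<y\leq c,\\
&\{x,q+1\}\ \text{ for }c\leq x<q,&&\{c,y\}\ \text{ for }q+1<y\leq e.
\end{align*}
Here the first line triangulates the polygon with vertices $b,\ldots,c$ by two fans, and the second line does the same for the polygon with vertices $c,\ldots,e$.

We say an edge $\{x<y\}$ \dfn{straddles} an integer $z$ if $x<z<y$. The two properties of $Y(P)$ that we need are immediate from its definition:
\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} every inner edge of $Y(P)$ lies in $\{b,\ldots,e\}$ and straddles a mark of $P$;
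\item\label{Y2} the only inner edge of $Y(P)$ that straddles $c$ is $\{b,e\}$.
\end{enumerate}

\begin{lemma}\label{lem:XY}
Let $P=(b,p,c,q,e)$ and $P'$ be marked intervals. Then $X(P)\not\leq Y(P')$ if and only if $Y(P')$ has an inner edge that lies in $\{b,\ldots,e\}$ and straddles $c$. In particular, $X(P)\not\leq Y(P)$.
\end{lemma}
\begin{proof}
The face $\{b-1,c,e+1\}$ of $X(P)$ passes over every edge that lies in $\{b,\ldots,e\}$ and straddles $c$. Conversely, by \cref{lem:X}, every edge that is passed over by a face of $X(P)$ is of this kind. Now apply \cref{cor:compare}.
\end{proof}

\subsection{The Pairs Reversed by One Coordinate}

Given a coordinate $\varphi$ on $\ST(n,3)$, let $\mathcal R(\varphi)$ be the set of marked intervals $P$ such that $\varphi$ reverses $(X(P),Y(P))$.

\begin{lemma}\label{lem:class}
Let $\varphi$ be a coordinate, and let $P,P'\in\mathcal R(\varphi)$. Then $I(P)$ contains a mark of $P'$. If $P$ and $P'$ have the same center, then one of $I(P)$ and $I(P')$ contains the other.
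\end{lemma}
\begin{proof}
Write $P=(b,p,c,q,e)$ and $P'=(b',p',c',q',e')$. If we had both $X(P)\leq Y(P')$ and $X(P')\leq Y(P)$, then we would obtain
\[\varphi(X(P))>\varphi(Y(P))\geq\varphi(X(P'))>\varphi(Y(P'))\geq\varphi(X(P)),\]
which is impossible. Thus, one of the following two cases occurs.

\medskip
\noindent{\bf Case 1.} Suppose $X(P)\not\leq Y(P')$. By \cref{lem:XY}, some inner edge of $Y(P')$ lies in $\{b,\ldots,e\}$ and straddles $c$. By \ref{Y1}, this edge straddles a mark of $P'$, and that mark belongs to $I(P)$. If $c=c'$, then \ref{Y2} shows that the edge is $\{b',e'\}$, so $I(P')\subseteq I(P)$.

\medskip
\noindent{\bf Case 2.} Suppose $X(P')\not\leq Y(P)$. By \cref{lem:XY}, some inner edge of $Y(P)$ lies in $\{b',\ldots,e'\}$ and straddles $c'$. By \ref{Y1}, this edge lies in $\{b,\ldots,e\}$, so $c'\in I(P)$. If $c=c'$, then \ref{Y2} shows that the edge is $\{b,e\}$, so $I(P)\subseteq I(P')$.
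\end{proof}

\begin{lemma}\label{lem:count}
Let $\varphi$ be a coordinate, let $P_0\in\mathcal R(\varphi)$, and let $s=|I(P_0)|$. For each $g\geq3$, the number of marked intervals $P\in\mathcal R(\varphi)$ with $|I(P)|=g$ is at most $s(g-1)(5g-9)/4$.
\end{lemma}
\begin{proof}
Let $J=I(P_0)$, and consider $P=(b,p,c,q,e)\in\mathcal R(\varphi)$ with $|I(P)|=g$. Nested intervals of the same size are equal, so \cref{lem:class} implies that the center $c$ determines $b$ and $e$. The same lemma shows that one of $p,c,q$ belongs to $J$. We count the possibilities according to the position of $c$.

There are $s$ choices of $c$ in $J$. For each of them, the number of choices of $(p,q)$ is at most $(c-b-1)(e-c-1)\leq(g-1)^2/4$.

Now suppose $c=\max J+t$ with $t\geq1$. Then $p\in J$, so there are at most $s$ choices of $p$. Moreover, $I(P)$ contains the $t+1$ integers from $\max J$ to $c$, so there are at most $g-1-t$ choices of $q$. Summing over $1\leq t\leq g-2$ gives at most $s(g-1)(g-2)/2$ marked intervals. The same bound holds for those with $c<\min J$.

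In total, there are at most $s(g-1)^2/4+s(g-1)(g-2)=s(g-1)(5g-9)/4$ marked intervals.
\end{proof}

\begin{proposition}\label{prop:three}
As $n\to\infty$, we have $\dim\ST(n,3)\geq\left(\frac2{15}-o(1)\right)n\ln n$.
\end{proposition}
\begin{proof}
Let $g_0=\lceil\ln n\rceil$, and assume $n$ is large. Give a marked interval $P$ with $|I(P)|=g$ the weight $1/\big(g\binom g3\big)$ if $g\geq g_0$ and the weight $0$ otherwise. The interior of a marked interval can be any interval in $\{3,\ldots,n-2\}$ with at least three elements. Hence, there are $(n-3-g)\binom g3$ marked intervals with $|I(P)|=g$, and the total weight of all marked intervals is
\begin{equation}\label{eq:total}
\sum_{g=g_0}^{n-4}\frac{n-3-g}{g}=(1-o(1))\,n\ln n.
\end{equation}

Let $\varphi$ be a coordinate such that $\mathcal R(\varphi)$ has positive weight. Among the members of $\mathcal R(\varphi)$ of positive weight, choose $P_0$ so that $s=|I(P_0)|$ is as small as possible. Then $s\geq g_0$. By \cref{lem:count}, the weight of $\mathcal R(\varphi)$ is at most
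\begin{equation}\label{eq:one}
\sum_{g\geq s}\frac{s(g-1)(5g-9)}{4g\binom g3}
=\frac{3s}{2}\sum_{g\geq s}\frac{5g-9}{g-2}\cdot\frac1{g^2}
\leq\frac32\cdot\frac{5g_0-9}{g_0-2}\cdot\frac{g_0}{g_0-1}
=\frac{15}2+o(1).
\end{equation}
Here we used that $(5g-9)/(g-2)$ is decreasing in $g$ and that $\sum_{g\geq s}g^{-2}\leq1/(s-1)$.

Finally, consider a family of $\dim\ST(n,3)$ coordinates that reverses every pair $(T,T')$ with $T\not\leq T'$. By \cref{lem:XY}, each marked interval belongs to $\mathcal R(\varphi)$ for some $\varphi$ in this family. Dividing \eqref{eq:total} by \eqref{eq:one} yields the desired bound.
\end{proof}

\begin{proof}[Proof of \cref{thm:main,thm:explicit}]
The upper bounds in \cref{thm:explicit} are \cref{prop:upper-even,prop:upper-odd}. The lower bounds in (a) and (b) follow from \cref{lem:boolean} together with \cref{prop:lower-even} and \cref{cor:lower-odd}, respectively. The lower bound in (c) is \cref{prop:three}. For each fixed $d\geq2$, the upper and lower bounds have the same order of growth, which proves \cref{thm:main}.
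\end{proof}

\begin{remark}\label{rem:flip}
In the proof of \cref{lem:boolean}, if $E\subseteq E'$, then $T_{E'}$ is obtained from $T_E$ by height-increasing flips. The same Boolean lattice is therefore a subposet of the first higher Stasheff--Tamari order, so the lower bounds in parts (a) and (b) of \cref{thm:explicit} apply to that order too. All of part (c) applies to it because the two orders agree when $d=3$ \cite{ER}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and B. Schieber, Optimal preprocessing for answering on-line product queries. Technical Report 71/87, Tel Aviv University (1987).

\bibitem{BS} G. R. Brightwell and E. R. Scheinerman, Fractional dimension of partial orders. \emph{Order} {\bf 9} (1992), 139--158.

\bibitem{Chau} H. Chau, On enumerating higher Bruhat orders through deletion and contraction. arXiv:2412.10532.

\bibitem{DRS} J. A. De Loera, J. Rambau, and F. Santos, \emph{Triangulations: Structures for Algorithms and Applications}. Springer, 2010.

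\bibitem{DM} B. Dushnik and E. W. Miller, Partially ordered sets. \emph{Amer. J. Math.} {\bf 63} (1941), 600--610.

\bibitem{ER} P. H. Edelman and V. Reiner, The higher Stasheff--Tamari posets. \emph{Mathematika} {\bf 43} (1996), 127--154.

\bibitem{Flath} S. Flath, The order dimension of multinomial lattices. \emph{Order} {\bf 10} (1993), 201--219.

\bibitem{GS} R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes. \emph{IEEE Trans. Inform. Theory} {\bf 26} (1980), 37--43.

\bibitem{HT} S. Huang and D. Tamari, Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law. \emph{J. Combin. Theory Ser. A} {\bf 13} (1972), 7--13.

\bibitem{KV} M. M. Kapranov and V. A. Voevodsky, Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders (list of results). \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} {\bf 32} (1991), 11--27.

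\bibitem{OT} S. Oppermann and H. Thomas, Higher-dimensional cluster combinatorics and representation theory. \emph{J. Eur. Math. Soc.} {\bf 14} (2012), 1679--1737.

\bibitem{Poliakova} D. Poliakova, Dimension bounds for higher Bruhat orders. arXiv:2611.17465.

\bibitem{Rambau} J. Rambau, Triangulations of cyclic polytopes and higher Bruhat orders. \emph{Mathematika} {\bf 44} (1997), 162--194.

\bibitem{Reading} N. Reading, The order dimension of the poset of regions in a hyperplane arrangement. \emph{J. Combin. Theory Ser. A} {\bf 104} (2003), 265--285.

\bibitem{Thomas} H. Thomas, New combinatorial descriptions of the triangulations of cyclic polytopes and the second higher Stasheff--Tamari posets. \emph{Order} {\bf 19} (2002), 327--342.

\bibitem{Trotter} W. T. Trotter, \emph{Combinatorics and Partially Ordered Sets: Dimension Theory}. Johns Hopkins University Press, 1992.

\bibitem{Williams} N. J. Williams, New interpretations of the higher Stasheff--Tamari orders. \emph{Adv. Math.} {\bf 407} (2022), 108552.

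\bibitem{Yao} A. C. Yao, Space-time tradeoff for answering range queries. In \emph{Proceedings of the 14th Annual ACM Symposium on Theory of Computing} (1982), 128--136.

\end{thebibliography}

\end{document}
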